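# Equilibrium and Global Optimality in Model Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that $\mathcal H_2$-optimal model reduction of scalar state-space-symmetric systems can be solved globally by efficient deterministic algorithms, with the reduced order part of the input. One algorithm attains the optimal error to $L$ significant bits in time polynomial in the input length, the condition number and $L$. A second is a fully polynomial approximation scheme: it comes within a factor $1+\varepsilon$ of the optimum in time polynomial in the input length and $1/\varepsilon$, whatever the conditioning. Earlier global methods enumerate exponentially many critical points. Our algorithms use the fact that every stationary reduced model is a mixed equilibrium of a lottery contest. Such a model is determined by its response at one frequency, and a linear program recovers it from that response.

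**Keywords:** Model reduction, rational approximation, Markov functions, global optimization, approximation scheme, mixed equilibrium

## 1 Introduction

Least-squares model reduction dates to network synthesis in the 1940s [3]. Given a stable linear system of order $N$, one seeks the system of order $r<N$ whose impulse response is closest in $L^2$. The first-order conditions are classical [17], and the iterative rational Krylov algorithm (IRKA) is the standard way to solve them [12]. But the problem has spurious local minima [24], and the first-order conditions do not identify the best one.

Global optimality has been obtained by enumeration. Algebraic methods compute all critical points and compare them [2, 13, 20]. Lagauw, Kayser and De Moor [16] recently showed that a generic system has exactly
$$\sum_{j=0}^r\binom{N-r-1+j}{j}2^j\ \ge\ 2^r$$
complex critical points, so this approach is inherently exponential. To our knowledge, it has been open whether the global optimum can be computed in polynomial time when $r$ is part of the input, even for state-space-symmetric systems. These are the systems with transfer function $b^{\mathsf T}(zI+A)^{-1}b$, where $A$ is symmetric positive definite.

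We give two algorithms for this class. The first computes the optimum to any precision at a cost polynomial in the number of bits requested and in the condition number. The second is a fully polynomial approximation scheme for all such systems. Both return a model of order at most $r$, and both guarantees are relative to the optimal error, which can be exponentially smaller than the norm of the system.

The class arises in two familiar settings.

**Diffusion and RC networks.** Discretized heat equations and resistor–capacitor networks with collocated input and output are state-space-symmetric. Under standard quasi-uniform discretizations the condition number is polynomial in $N$. Our first algorithm then runs in time polynomial in the input length and the number of bits.

**Exponential sums and quadrature.** In the time domain, the task is to find the best $L^2(0,\infty)$ approximation of $\sum_i\mu_ie^{-t_i\tau}$, with $\mu_i>0$, by $r$ exponentials. Equivalently, it is to find the $r$-point quadrature rule for $\sum_i\mu_i\delta_{t_i}$ with least worst-case error on the unit ball of the Hardy space.

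The closest earlier results concern uniqueness and local convergence. Baratchart and Wielonsky [6] proved that the critical point is unique when the spectrum lies within explicit absolute bounds. Baratchart, Stahl and Wielonsky [5] proved uniqueness in large degree for Szegő-class measures. Flagg, Beattie and Gugercin [9] showed that local minimizers attract IRKA locally on symmetric systems. None of these results selects among several local minima. In other norms, Hankel-norm approximation is solvable explicitly [1], while Ghane and Hassibi [10] have shown that scalar $\mathcal H_\infty$ reduction is NP-hard.

Our method borrows from game theory. Tullock's two-player lottery contest [23] is strategically zero-sum in the sense of Moulin and Vial [18], and Ewerhart [8] proved that its mixed equilibrium is unique. Proposition 1 is a quantitative, frequency-weighted form of the zero-sum comparison between two equilibria. Proposition 2 replaces mixed strategies by finitely many moments, as in polynomial games [7] and the cubic contest of Sorokin and Matros [22]. We also use gridding over a low-dimensional nonconvex part [25], shifted partitions [14], and Lyapunov–Schmidt reduction.

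The results have limits. They concern real systems with one input and one output, and they do not cover nonsymmetric systems. The polynomials in the running times have high degree. Neither algorithm is polynomial in the input length and $\log(1/\varepsilon)$ alone.

Section 2 describes the problem and the associated contest. Section 3.1 locates the optimal poles, and Section 3.2 gives the algorithms. Section 4 discusses what remains open. All proofs are in the Appendix.

## 2 Model

For a finite real measure $\lambda$ on $(0,\infty)$, write $\widehat\lambda(z)=\int(z+t)^{-1}d\lambda(t)$. If $\lambda\ge0$, then $|\lambda|$ denotes its mass. The system is
$$H=\widehat\mu,\qquad \mu=\sum_{i=1}^N\mu_i\delta_{t_i},\qquad \mu_i>0,\qquad 1=t_1<\dots<t_N=\kappa .$$
The normalization $t_1=1$ is a choice of time unit, and $\kappa$ is the condition number. Put $I=[1,\kappa]$. The data are rational, of total bit length $n$. Remark 1 treats matrix input.

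The $\mathcal H_2$ norm is given by $\|G\|^2=\frac1{2\pi}\int_{\mathbb R}|G(i\omega)|^2d\omega$. It satisfies
$$\langle G,(z+t)^{-1}\rangle=G(t),\qquad \|\widehat\lambda\|^2=\iint\frac{d\lambda(s)\,d\lambda(t)}{s+t}.$$
For $1\le r<N$, let $\mathcal R_r$ be the set of real, strictly proper rational functions of degree at most $r$ with all poles in the open left half-plane. The problem is to attain
$$J=\min_{G\in\mathcal R_r}\|H-G\|^2 .$$
The competitors $G$ need not be symmetric systems.

We use three classical facts. The minimum exists [4]. Every minimizer has degree exactly $r$ [21, Theorem 5.3]. If $Q$ is its denominator, then
$$(H-G)(z)/Q(-z)^2\ \text{ has no poles in }\operatorname{Re}z\ge0. \tag{1}$$
This is Walsh's condition, which characterizes *stationary* models [16, Theorem 2.2].

**Observation 1 (Several local minima).** *For $H(z)=1/(z+1)+10/(z+100)$ and $r=1$, the problem has at least two local minima.*

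For a tuple $\sigma$ of positive numbers, set
$$q_\sigma(z)=\prod_k(\sigma_k-z),\qquad B_\sigma(z)=\frac{q_\sigma(z)}{q_\sigma(-z)} .$$
Then $|B_\sigma|=1$ on the imaginary axis, $|B_\sigma|\le1$ on $(0,\infty)$, and $B_\sigma(z)B_\sigma(-z)=1$.

The error formulas in the next two observations are classical for Markov functions; compare [6, 9]. We include their proofs.

**Observation 2 (Interpolants).** *Let $\sigma$ have length $m<N$, and let $p$ be the orthogonal polynomial of degree $m$ for $d\mu(t)/q_\sigma(-t)^2$. There is a positive measure $\nu_\sigma$ on the zeros of $p$ such that*
$$H(z)-\widehat\nu_\sigma(z)=\frac{q_\sigma(z)^2}{p(-z)^2}\int\frac{p(t)^2}{q_\sigma(-t)^2}\,\frac{d\mu(t)}{z+t}. \tag{2}$$
*Moreover, $\|H-\widehat\nu_\sigma\|\le\|\widehat{B_\sigma^2\mu}\|$. For rational $\sigma$, the function $\widehat\nu_\sigma$ has rational coefficients and is computable in polynomial time.*

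Fix one global minimizer $G_*$ for the rest of the paper.

**Observation 3 (Form of the optimum).** *We have $G_*=\widehat\nu_*$ for a positive measure $\nu_*$ on points $1<y_1<\dots<y_r<\kappa$. Put $q=q_y$, $B=B_y$, $\rho=B^2\mu$ and $S=\widehat\rho$. Then*
$$\int\frac{q(t)u(t)}{q(-t)^2}\,d\mu(t)=0\quad\text{for every polynomial $u$ of degree less than }r, \tag{3}$$
$$e_*:=H-G_*=B^2S,\qquad J=\|S\|^2 . \tag{4}$$
*Both $|\rho|$ and $J$ are at least $2^{-\mathrm{poly}(n)}$.*

We call the $y_k$ the optimal poles, suppressing the minus sign. The proof of (3) and (4) uses only (1), so every stationary model has the same form.

These formulas describe an equilibrium. Let two players choose efforts $s,t>0$ for a prize $|\nu_*|$. The first wins with probability $s/(s+t)$, and effort $s$ costs $sH(s)$. Against the mixed strategy $\nu_*/|\nu_*|$, effort $s$ earns $-se_*(s)$. By (4), this is nonpositive everywhere and zero on the support of $\nu_*$. Thus $\nu_*/|\nu_*|$ is a symmetric equilibrium with zero payoff.

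Accordingly, call a positive measure $\nu$ on $I$ *feasible* if $e_\nu:=H-\widehat\nu\ge0$ on $I$. Feasibility is a linear condition, and it places no restriction on the number of atoms.

## 3 Results

### 3.1 Locating the Poles

The first result reduces the search for $r$ poles to a search through a list of polynomial length.

**Theorem 1 (A short list of candidates).** *Let $0<\alpha<\beta$ and $0<\delta\le1/2$ be rational. In time polynomial in $n$, $\beta/\alpha$, $1/\delta$ and the bit lengths of $\alpha,\beta,\delta$, one can compute a list of rational tuples with the following property.*

*Suppose every $\log y_k$ is at distance at least $\delta$ from $\log\alpha$ and $\log\beta$. Then some tuple in the list corresponds bijectively to the optimal poles in $[\alpha,\beta]$, and the logarithms of corresponding entries differ by at most $\delta$.*

The running time depends on the ratio $\beta/\alpha$ of the window, and on $\kappa$ only through its bit length. The proof rests on two propositions. For $a>0$ and feasible $\nu$, define
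$$\varphi_a(t)=\frac{2t}{t^2+a^2},\qquad g_a(\nu)=\int\varphi_a\,e_\nu\,d\nu\ \ge0 .$$
The gap $g_a$ vanishes at every stationary model.

**Proposition 1 (One frequency controls all others).** *Every finite real measure $\lambda$ on $I$ satisfies*
$$\int\varphi_a\,\widehat\lambda\,d\lambda=|\widehat\lambda(ia)|^2. \tag{5}$$
*Let $\nu$ be feasible, $\Delta=\widehat\nu_*-\widehat\nu$, and $D=|\Delta(ia)|^2+2g_a(\nu)$. Then*
$$\int\varphi_a\,e_*\,d\nu\le D,\qquad |\Delta(i\omega)|^2\le D\max\{1,a^2/\omega^2\}\quad(\omega>0). \tag{6}$$

In particular, a stationary model that agrees with $G_*$ at one nonzero frequency equals $G_*$. Identity (5) also shows how to use a guess $\zeta\in\mathbb C$ for $G_*(ia)$. In
$$\Phi_\zeta(\nu):=g_a(\nu)+|\widehat\nu(ia)-\zeta|^2$$
the quadratic terms cancel, leaving
$$\Phi_\zeta(\nu)=|\zeta|^2+\int c\,d\nu,\qquad c(t)=\varphi_a(t)H(t)-2\operatorname{Re}\frac{\bar\zeta}{t+ia}.$$
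Minimizing $\Phi_\zeta$ over feasible measures is therefore a linear program.

**Proposition 2 (Solving the linear program).** *Given rational $a,\tau>0$ and $\zeta\in\mathbb Q(i)$, one can compute a feasible measure $\nu$, with finitely many rational atoms and weights, such that $\Phi_\zeta(\nu)\le\Phi_\zeta(\nu_*)+\tau^2$. The time is polynomial in $n$ and the bit lengths of $a,\tau,\zeta$.*

The computed measure may have more than $r$ atoms. We recover the optimal poles from the phase of $e_\nu$ along a ray close to the negative real axis. For a good guess $\zeta$, this phase advances by about $2\pi$ at each optimal pole.

### 3.2 Computing the Optimum

**Theorem 2 (Global optimum to any precision).** *There is a deterministic algorithm that, given $H$, $r$ and $L$, returns $G\in\mathcal R_r$ with rational coefficients and*
$$\|H-G\|^2\le(1+2^{-L})\,J .$$
*Its running time is polynomial in $n$, $\kappa$ and $L$.*

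No nondegeneracy assumption is made. Theorem 1 supplies a starting point near the optimum, but a local iteration may stall there. The next proposition shows that the stationarity equations can degenerate in at most one direction. We eliminate the other directions and minimize a function of one variable.

For $f\in\mathbb C^N$, let $p_f$ be the polynomial of degree $r$ with leading coefficient $(-1)^r$ that satisfies $\sum_i\mu_if_i\,p_f(t_i)\,t_i^j=0$ for $0\le j<r$, whenever it is unique. Define
$$T(f)_i=p_f(-t_i)^{-2},\qquad E(f)=\sum_{i,j}\frac{\mu_i\mu_j}{t_i+t_j}\,\frac{p_f(t_i)\,p_f(t_j)}{p_f(-t_i)\,p_f(-t_j)} .$$
The map $T$ is the IRKA step written in terms of weights. By (3), it fixes $f^*_i=q(-t_i)^{-2}$. Products and quotients of vectors below are coordinatewise.

**Proposition 3 (At most one degenerate direction).** *Let $\mathcal T(\xi)=T(f^*(1+\xi))/f^*$. On the complex polydisc $\|\xi\|_\infty\le1/(2N\kappa)$, the functions $\mathcal T(\xi)$ and $E(f^*(1+\xi))$ are well defined and analytic, with $\|\mathcal T\|_\infty\le4$ and $|E|\le8|\mu|^2$. On a subspace of $\mathbb R^N$ of codimension at most one,*
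$$\|\xi\|_\infty\le\bigl(1+\sqrt{2r\kappa^3}\bigr)\,\|\xi-\mathcal T'(0)\xi\|_\infty .$$

The condition number may be exponential in $n$. Our second algorithm handles this case by applying Theorem 1 on many short windows and combining the candidates by dynamic programming.

**Theorem 3 (Fully polynomial approximation scheme).** *There is a deterministic algorithm that, given $H$, $r$ and $\varepsilon\in(0,1)$, returns $G\in\mathcal R_r$ with rational coefficients and*
$$\|H-G\|^2\le(1+\varepsilon)\,J .$$
*Its running time is polynomial in $n$ and $1/\varepsilon$. The returned model has real poles and positive residues.*

**Remark 1 (Matrix input).** Both theorems apply to $H(z)=b^{\mathsf T}(zI+A)^{-1}b$ with rational $A\succ0$ and $b$. By standard root-separation bounds, the poles, their differences and the residues have magnitudes between $2^{-\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$. The lower bound on $J$ in Observation 3 therefore still holds. Rounding poles and residues to $\mathrm{poly}(n,L)$ bits changes $H$ by at most $2^{-L}\sqrt J$ in norm, and we apply the theorems to the rounded system.

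## 4 Discussion: Symmetry and Tractability

Symmetry does not remove local minima, as Observation 1 shows. It does make the residues and the error of every stationary model nonnegative. The stationary models then lie in one convex set, on which the gap $g_a$ is a linear function minus the squared modulus of a single complex number. Searching over that number replaces the enumeration of critical points.

For nonsymmetric systems these signs are lost, and our argument gives no conclusion. With several inputs, the measures become matrix-valued and the phase count used for Theorem 1 would need a substitute. Within the scalar symmetric class, we leave open whether one algorithm can be polynomial in both $\log\kappa$ and $\log(1/\varepsilon)$.

## Appendix

### Proofs

We use the following algorithmic results.

- Roots of a rational polynomial can be isolated, and approximated to $L$ bits, in time polynomial in its bit length and $L$ [19].
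- For rational polyhedra whose vertices or facets have polynomial bit length, exact linear optimization and exact separation are polynomial-time equivalent. Given either oracle, a rational point of such a polytope can be written as a convex combination of vertices in polynomial time [11, Theorems 6.4.9 and 6.5.11].
- Convex quadratic programs with rational data can be solved exactly in polynomial time [15].

#### Model observations

**Proof of Observation 1.** With the pole fixed at $-y$, the least squared error is $\|H\|^2-2yH(y)^2$. The function $2yH(y)^2$ tends to zero at $0$ and at $\infty$. It exceeds $0.71$ at $y=1$ and $y=100$, and equals $80/121<0.67$ at $y=10$. So it has a local maximum on each side of $10$. ∎

**Proof of Observation 2.** The zeros of $p$ are simple and lie in $(1,\kappa)$. Gauss quadrature gives a positive measure $\nu_\sigma$ on them such that $\int u(t)\,q_\sigma(-t)^{-2}\,d(\mu-\nu_\sigma)=0$ for $\deg u<2m$. Applying this to the polynomial
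$$u(t)=\frac{q_\sigma(-t)^2-q_\sigma(z)^2p(t)^2/p(-z)^2}{z+t}$$
gives (2). Write $e=H-\widehat\nu_\sigma$, so that $e\ge0$ on $(0,\infty)$.

Fix $s>0$. The polynomial $q_\sigma(t)/q_\sigma(-s)-p(t)/p(-s)$ is $s+t$ times a polynomial of degree less than $m$. It is therefore orthogonal to $p$ for the measure $d\mu(t)/(q_\sigma(-t)^2(s+t))$. Pythagoras' theorem and (2) yield
$$e(s)\le B_\sigma(s)^2\int\frac{B_\sigma(t)^2}{s+t}\,d\mu(t).$$
Consequently $\|e\|^2=\int e\,d(\mu-\nu_\sigma)\le\int e\,d\mu\le\|\widehat{B_\sigma^2\mu}\|^2$. Finally, $p$ solves a rational linear system, and (2) then gives $\widehat\nu_\sigma$. ∎

**Proof of Observation 3.** Let $Q$ be the monic denominator of $G_*$, and put $q(z)=Q(-z)$. For $\deg u<r$, the function
$$(H-G_*)(z)\,Q(z)\,u(-z)/q(z)^2$$
is $O(z^{-2})$ at infinity. By (1), its only possible poles are the points $-t_i$. Its residues sum to zero, which is (3).

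Thus $q$ is the orthogonal polynomial of degree $r$ for the positive measure $d\mu/q(-t)^2$. Its zeros $y_k$ are simple and lie in $(1,\kappa)$. Apply Observation 2 with $\sigma=y$ and $p=q$. The functions $G_*$ and $\widehat\nu_y$ share the denominator $Q$ and agree with $H$ at every $y_k$, so they coincide. Formula (2) now gives (4).

Let $d=\min_i(t_{i+1}-t_i)$. Since $r<N$, some $t_i$ is at distance at least $d/2$ from every $y_k$. Hence $|\rho|\ge\mu_i(d/(4\kappa))^{2r}$, and $J\ge|\rho|^2/(2\kappa)$. ∎

#### Locating the poles

**Proof of Proposition 1.** Identity (5) follows by symmetrizing the double integral, since
$$\frac{\varphi_a(s)+\varphi_a(t)}{2(s+t)}=\frac{st+a^2}{(s^2+a^2)(t^2+a^2)}=\operatorname{Re}\frac1{(s+ia)(t-ia)} .$$
Apply (5) at frequency $\omega$ to $\lambda=\nu_*-\nu$. We have $\Delta=e_\nu-e_*$, and $e_*$ vanishes on the support of $\nu_*$. Therefore
$$|\Delta(i\omega)|^2=\int\varphi_\omega\,(e_\nu\,d\nu_*+e_*\,d\nu-e_\nu\,d\nu).$$
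The measure $\gamma=e_\nu\nu_*+e_*\nu+e_\nu\nu$ is positive. The display gives $\int\varphi_a\,d\gamma=D$ and $|\Delta(i\omega)|^2\le\int\varphi_\omega\,d\gamma$. Since $\varphi_\omega\le\max\{1,a^2/\omega^2\}\varphi_a$, both claims in (6) follow. ∎

**Proof of Proposition 2.** Every feasible measure, including $\mu$, has mass at most $m_0=(\kappa+1)H(1)$. Let $m$ be an integer to be chosen, and put $h=2^{-m}$.

Let $p=(p_1,\dots,p_d)$ list each of $1,2,4,\dots,2^{\lceil\log_2\kappa\rceil}$ exactly $m$ times. Then $|B_p|\le3^{-m}$ on $I$. Put $u_l(t)=B_{(p_1,\dots,p_{l-1})}(t)/(p_l+t)$. Telescoping gives the expansion familiar from ADI iteration (see, e.g., [26]):
$$\frac1{s+t}=\sum_{l=1}^d2p_l\,u_l(s)u_l(t)+\frac{B_p(s)B_p(t)}{s+t}.$$
On $I^2$, the last term has modulus at most $h$.

Let $\Gamma\subset I$ be a uniform rational grid of mesh at most $h$ that contains both endpoints. Its points have polynomial bit length, and we never list them. In $\mathbb R^{1+d}$ define
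$$\mathcal P=\operatorname{conv}\bigl(\{0\}\cup\{m_0(c(t),u_1(t),\dots,u_d(t)):t\in\Gamma\}\bigr),$$
$$\mathcal Q=\Bigl\{(x_0,\dots,x_d):\sum_{l=1}^d2p_lu_l(s)x_l\le H(s)+2m_0h\ \text{ for all }s\in\Gamma\Bigr\}.$$
Both optimization over $\mathcal P$ and separation from $\mathcal Q$ amount to maximizing over $\Gamma$ a rational function with no poles on $I$. For this it suffices to test the endpoints and the grid points adjacent to zeros of the derivative.

We can therefore minimize $x_0$ over $\mathcal P\cap\mathcal Q$ and decompose the minimizer into vertices of $\mathcal P$. The coordinate $u_1(t)$ identifies $t$. This produces a positive measure $\nu'$ on $\Gamma$ with polynomially many atoms and mass at most $m_0$.

Rounding the atoms of $\nu_*$ to $\Gamma$ gives a point of $\mathcal P\cap\mathcal Q$. Hence
$$\int c\,d\nu'\le\int c\,d\nu_*+m_0h\max_I|c'|.$$
Also $\widehat{\nu'}\le H+3m_0h$ on $\Gamma$. The derivative of $\widehat{\nu'}-H$ has modulus at most $m_0/2$ on $I$, so $\widehat{\nu'}\le H+4m_0h$ on $I$. It follows that
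$$\nu=\frac{\nu'}{1+4m_0h/H(\kappa)}$$
is feasible. This rescaling changes the objective by at most $4m_0^2h\max_I|c|/H(\kappa)$. All coefficients of $h$ in these bounds are at most $2^{\mathrm{poly}}$, so a polynomially large $m$ makes the total loss at most $\tau^2$. ∎

**Proof of Theorem 1.** Put $a=\alpha$, $R=\beta/\alpha$ and $j=\lceil20r/\delta\rceil$. Define
$$e^{i\vartheta}=\frac{j+i}{j-i},\qquad \eta=\frac1{200R^2j^2},$$
where $1/j\le\vartheta\le2/j$. Then $\vartheta\le\delta/(10r)$ and $\eta\le\vartheta^2/(200R^2)$.

*Step 1: The guesses.* By Observation 3, $S(a)$ lies between $2^{-\mathrm{poly}}$ and $|\mu|$. We can thus try polynomially many powers of two $\tau$, one of which satisfies $\tau\le\eta S(a)<2\tau$. For each $\tau$, try every
$$\zeta\in H(ia)+\tau(\mathbb Z+i\mathbb Z)\quad\text{with}\quad|\zeta-H(ia)|\le4\tau/\eta,$$
and compute $\nu$ by Proposition 2.

We have $|e_*(ia)|=|S(ia)|\le\sqrt2\,S(a)$. So for the correct $\tau$, some $\zeta$ is within $\tau$ of $G_*(ia)$. Fix that guess. Then $\Phi_\zeta(\nu)\le2\tau^2$, which gives $g_a(\nu)\le2\tau^2$ and $|\Delta(ia)|\le(1+\sqrt2)\tau$. In Proposition 1 we obtain
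$$D\le10\eta^2S(a)^2 .$$

*Step 2: Leaving the imaginary axis.* Define
$$w(z)=\frac{az^2}{(z+a)^3},\qquad V(z)=\int\frac{B(t)^2w(t)}{t-z}\,d\nu(t).$$
The inequality $S(t)\ge aS(a)/(t+a)$ implies $\varphi_a(t)S(t)\ge2S(a)w(t)/t$. By (4) and (6),
$$\int\frac{B(t)^2w(t)}{t}\,d\nu(t)\le5\eta^2S(a).$$
Thus $|V|\le5\eta^2S(a)$ on the imaginary axis. On the ray $\arg z=\vartheta$, we have $|V|\le5\eta^2S(a)/\sin\vartheta$.

Consider the rational function $B(z)^2w(z)\Delta(-z)+V(z)$. Its poles at the atoms of $\nu_*$ are cancelled by $B^2$, and those at the atoms of $\nu$ are cancelled by $V$. It therefore has no poles in the closed right half-plane, and it vanishes at infinity.

Since $|w(i\omega)|\le\min\{1,|\omega|/a\}$, (6) bounds this function by $(\sqrt{10}\,\eta+5\eta^2)S(a)$ on the imaginary axis. By the maximum principle, the same bound holds in the right half-plane.

Now let $z=xe^{i\vartheta}$ with $\alpha\le x\le\beta$. There $|w(z)|\ge1/(8R)$, so
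$$|B(z)^2\Delta(-z)|\le\frac{40R\eta\,S(a)}{\sin\vartheta}. \tag{7}$$

*Step 3: The phase.* For $t>0$,
$$\operatorname{Im}\frac{e^{i\vartheta/2}}{t-z}=\frac{(t+x)\sin(\vartheta/2)}{|t-z|^2}\ge\frac{\sin(\vartheta/2)}{t+x}.$$
Hence $\operatorname{Im}(e^{i\vartheta/2}S(-z))\ge\sin(\vartheta/2)S(a)/R$. This exceeds the bound in (7), because $40R^2\eta\le\vartheta^2/5<\sin\vartheta\sin(\vartheta/2)$. By (4),
$$B(z)^2e_\nu(-z)=S(-z)+B(z)^2\Delta(-z),$$
and we conclude that
$$\operatorname{Im}\bigl(e^{i\vartheta/2}B(z)^2e_\nu(-z)\bigr)>0. \tag{8}$$

Let $h(u)\in(0,\pi)$ be the argument of $1-u^2+2iu\sin\vartheta$. The factor $(y_k-z)/(y_k+z)$ has argument $-h(x/y_k)$. For $u\ne1$,
$$|h(u)-\pi\mathbf 1_{u>1}|\le\frac{\sin\vartheta}{|\sinh\log u|}\le\frac{\vartheta}{|\log u|}. \tag{9}$$
Let $\Theta(x)$ be a continuous argument of $e_\nu(-xe^{i\vartheta})$. By (8), there is an integer $k_0$, independent of $x$, such that
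$$\Bigl|\frac{\Theta(x)-\pi/2}{2\pi}-k_0-\frac1\pi\sum_kh(x/y_k)\Bigr|<\frac14+\frac\vartheta{4\pi}.$$
Put
$$\mathcal N(x)=\Bigl\lfloor\frac{\Theta(x)+\pi/2}{2\pi}\Bigr\rfloor,\qquad \mathcal N_*(x)=\#\{k:y_k\le x\}.$$
By (9), the poles at logarithmic distance at least $\delta/2$ from $x$ contribute a total error of at most $2r\vartheta/(\pi\delta)<0.07$ to $\pi^{-1}\sum_kh(x/y_k)$. Each remaining pole contributes a number between $0$ and $1$. Rounding gives
$$\mathcal N_*(xe^{-\delta/2})\le\mathcal N(x)-k_0\le\mathcal N_*(xe^{\delta/2}). \tag{10}$$

*Step 4: The tuple.* The difference $\mathcal N(x)-\mathcal N(\alpha)$ is a signed count of crossings of the negative imaginary axis by a rational curve. It can be computed by real root isolation. Compute it on a uniform grid of $[\alpha,\beta]$ with mesh at most $\alpha\delta/2$. Discard the guess if the curve meets zero or if $\mathcal N(\beta)-\mathcal N(\alpha)\notin[0,r]$.

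For $1\le k\le\mathcal N(\beta)-\mathcal N(\alpha)$, let $\sigma_k$ be the first grid point at which $\mathcal N-\mathcal N(\alpha)\ge k$. Add the tuple $\sigma$ to the list.

For the correct guess, the hypothesis makes both inequalities in (10) equalities at $\alpha$ and $\beta$. So $\sigma$ has the right length. Applying (10) at $\sigma_k$ and at the preceding grid point places the $k$th optimal pole of the window in $[\sigma_ke^{-\delta},\sigma_ke^{\delta/2}]$. ∎

#### Computing the optimum

**Proof of Proposition 3.** In this proof, inner products and unmarked norms refer to $L^2(f^*\mu)$. Thus $\|q\|^2=|\rho|$. By (3), the polynomials $\ell_k(t)=q(t)/(t-y_k)$ form an orthogonal basis of the polynomials of degree less than $r$. Their squared norms satisfy $n_k:=\|\ell_k\|^2\ge|\rho|/\kappa^2$. Let $\Pi$ be the orthogonal projection onto their span.

*Analyticity.* For $f=f^*(1+\xi)$, the equations for $p_f=q+u$ read $u+\Pi(\xi u)=-\Pi(\xi q)$. If $\|\xi\|_\infty\le1/2$, they have a unique solution. It is analytic in $\xi$ and satisfies $\|u\|\le2\|\xi\|_\infty\|q\|$.

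Writing $u=\sum_kc_k\ell_k$, we get $\sum_k|c_k|^2\le4\kappa^2\|\xi\|_\infty^2$. On the stated polydisc,
$$\Bigl|\frac{p_f(-t_i)}{q(-t_i)}-1\Bigr|=\Bigl|\sum_k\frac{c_k}{t_i+y_k}\Bigr|\le\sqrt r\,\kappa\|\xi\|_\infty\le\frac12 .$$
This gives the analyticity of $\mathcal T$ and $E$, and the bound $\|\mathcal T\|_\infty\le4$. It also gives
$$\int|p_f(t)/p_f(-t)|^2d\mu\le4\|p_f\|^2\le16|\mu|,$$
so $|E|\le8|\mu|^2$ by Cauchy–Schwarz.

*The derivative.* Linearizing gives $\mathcal T'(0)=UV$, where
$$(V\xi)_k=-\frac{2\langle\xi q,\ell_k\rangle}{n_k},\qquad (Uv)_i=\sum_k\frac{v_k}{t_i+y_k}.$$
Partial fractions and (3) give
$$(VU)_{kj}=\frac{2S(y_j)}{n_k(y_j+y_k)} .$$
Equip $\mathbb R^r$ with the inner product $[v,v']=\sum_ky_kn_kS(y_k)v_kv'_k$, and denote its norm by $|\cdot|_*$. Since $y_k/(y_j+y_k)+y_j/(y_j+y_k)=1$,
$$[v,VUv]=\Bigl(\sum_kS(y_k)v_k\Bigr)^2 .$$
On the hyperplane $\mathcal L$ where this sum vanishes, we therefore have $|v|_*\le|v-VUv|_*$.

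We have $|\rho|/(2\kappa)\le y_kS(y_k)\le|\rho|$. Bessel's inequality and the lower bound on $n_k$ then give
$$|V\xi|_*\le2|\rho|\,\|\xi\|_\infty,\qquad \|Uv\|_\infty\le\sqrt{r\kappa^3/2}\;|v|_*/|\rho| .$$
Suppose $V\xi\in\mathcal L$, and put $\xi'=\xi-UV\xi$. Then $|V\xi|_*\le|V\xi'|_*\le2|\rho|\,\|\xi'\|_\infty$. Hence
$$\|\xi\|_\infty\le\|\xi'\|_\infty+\|UV\xi\|_\infty\le(1+\sqrt{2r\kappa^3})\|\xi'\|_\infty .$$
The condition $V\xi\in\mathcal L$ defines a subspace of codimension at most one. ∎

**Proof of Theorem 2.**

*Step 1: Positive weights give models.* For positive $f$, we have $p_f=q_\sigma$ for a tuple $\sigma$ of distinct points in $(1,\kappa)$. Put
$$G_f=H-B_\sigma\,\widehat{B_\sigma\mu}.$$
Since $B_\sigma(-t)B_\sigma(t)=1$, this function has only simple poles, all among the points $-\sigma_k$. Thus $G_f\in\mathcal R_r$, and $\|H-G_f\|^2=E(f)$. Its coefficients are rational when $f$ is rational.

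The error vanishes at each $\sigma_k$, so $G_f$ is the orthogonal projection of $H$ onto the span of the functions $(z+\sigma_k)^{-1}$. In particular, $E(f^*)=J$.

*Step 2: A well-conditioned subsystem.* Apply Theorem 1 to $[1/2,2\kappa]$, with $\delta\le1/(8r)$ to be chosen. For the correct tuple $\sigma$, put
$$f^0_i=q_\sigma(-t_i)^{-2},\qquad x^*=f^*/f^0,\qquad Z(x)=x-T(f^0x)/f^0 .$$
Then $Z(x^*)=0$ and $\|x^*-\mathbf 1\|_\infty\le4r\delta\le1/2$.

By Proposition 3, $Z$ is analytic and bounded by an absolute constant on the polydisc of radius $1/(4N\kappa)$ about $x^*$. The matrix $Z'(x^*)$ is conjugate to the identity minus $\mathcal T'(0)$, by $\operatorname{diag}(x^*)$. So its singular values $s_1\ge\dots\ge s_N$ satisfy $s_{N-1}\ge1/\mathrm{poly}(N,\kappa)$.

The adjugate of $Z'(x^*)$ has spectral norm $s_1\cdots s_{N-1}$. Some minor of order $N-1$ therefore has modulus at least $s_1\cdots s_{N-1}/N$. Every minor of order $N-2$ has modulus at most $s_1\cdots s_{N-2}$. By Cramer's rule, deleting a suitable row $i$ and column $j$ leaves a matrix $A_*$ whose inverse has entries of modulus at most $N/s_{N-1}$.

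Use the maximum norm and its induced operator norms from now on. By Cauchy's estimates, we can fix in advance an integer $\Lambda\ge8N\kappa$, polynomial in $N$ and $\kappa$, such that
$$\|A_*^{-1}\|\le\Lambda/2,\qquad \|Z'\|,\|Z''\|\le\Lambda\ \text{ on }\|x-x^*\|\le2/\Lambda .$$
Choose $\delta=\Lambda^{-7}/(4r)$, so that $\|x^*-\mathbf 1\|\le\Lambda^{-7}$. The corresponding submatrix $A$ of $Z'(\mathbf 1)$ is rational and computable, and $\|A^{-1}\|\le\Lambda$.

*Step 3: Reduction to one variable.* Let $\widetilde Z$ be $Z$ with component $i$ deleted. Set $x_j=1+s$, and write $x'$ for the other coordinates. For complex $|s|\le\Lambda^{-6}$, consider
$$x'\longmapsto x'-A^{-1}\widetilde Z(s,x')\qquad\text{on }\|x'-\mathbf 1\|\le\Lambda^{-3}.$$
This map has Lipschitz constant at most $1/\Lambda$ and moves the center by at most $2\Lambda^{-4}$. It is therefore a contraction into the concentric ball of radius $3\Lambda^{-4}$.

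Its fixed point defines a vector $x(s)$ that is analytic in $s$, being a uniform limit of analytic iterates. This vector is positive for real $s$. By uniqueness, $x(s^*)=x^*$ at $s^*=x_j^*-1\in[-\Lambda^{-7},\Lambda^{-7}]$.

Thus $\psi(s)=E(f^0x(s))$ is analytic and bounded by $8|\mu|^2$ for $|s|<\Lambda^{-6}$. By Step 1, its minimum on $[-\Lambda^{-7},\Lambda^{-7}]$ is exactly $J$.

*Step 4: Minimization.* Interpolate $\psi$ at $m$ equally spaced points of this interval. Cauchy's estimate bounds the interpolation error by
$$8|\mu|^2(4/\Lambda)^m\le8|\mu|^22^{-m}.$$
Errors in the node values are amplified by at most $m^{m+1}$.

At rational arguments, $Z$ and $E$ are computed exactly by linear algebra. Iterating the contraction, with rounding after each step, gives $x(s)$ and $\psi(s)$ to any polynomial number of bits in polynomial time. We can therefore compute a rational polynomial that approximates $\psi$ uniformly to any polynomial number of bits, and minimize it by root isolation.

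Approximating $x(s)$ at the resulting point gives a positive rational vector $f$. Since $J\ge2^{-\mathrm{poly}(n)}$, taking $m$ and all precisions polynomial in $n$, $\log\Lambda$ and $L$ ensures $E(f)\le(1+2^{-L})J$.

Run this procedure for every listed tuple and every pair $(i,j)$. Abandon a run if it meets an undefined operation or exceeds the polynomial time bound of the correct run. Among the positive vectors obtained, choose one with least $E(f)$ and return $G_f$. ∎

**Proof of Theorem 3.** Let $K=\lceil Cn^2/\varepsilon^2\rceil$, where $C$ is a large absolute constant, and put $\theta=K^{-3}$ and $\delta=K^{-4}$. All constants implied by $O(\cdot)$ are absolute and independent of $C$. Note that $N\le n$.

*Step 1: Blocks.* For $\xi=\frac12(1+\frac1{2N})^{-j}$ with $1\le j\le N$, take the cut points $x_l=\xi K^l$, $l\in\mathbb Z$. The blocks $I_l=[x_l,x_{l+1})$ with $0\le l\le n+2$ cover $I$.

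The $N$ values of $\log\xi$ are at least $1/(3N)$ apart modulo $\log K$. Since $r<N$, some choice keeps every optimal pole at logarithmic distance at least $1/(6N)$ from every cut point. The algorithm tries all $N$ choices, and we analyze a good one.

*Step 2: Candidates for one block.* Fix $l$ and put $b=x_{l+1}$. Apply Theorem 1 to $[x_{l-4},x_{l+5}]$ with accuracy $\delta$. Split each listed tuple into its entries $\sigma'$ in $I_l$ and its other entries $\sigma''$. Put
$$v_0=q_{\sigma'},\qquad W_i=\mu_iB_{\sigma''}(t_i)^2/v_0(-t_i)^2 .$$
Among real polynomials $p$ with the same degree and leading coefficient as $v_0$, minimize $\sum_{t_i\in I_l}W_i\,p(t_i)^2$ subject to
$$\Bigl|\frac{p(-t_i)}{v_0(-t_i)}-1\Bigr|\le\theta\quad\text{for all }i,\qquad \Bigl|\frac{p(t_i)}{v_0(t_i)}-1\Bigr|\le\frac{\theta b}{b+t_i}\quad\text{for }t_i\notin I_l. \tag{11}$$
This is a convex quadratic program, and $v_0$ is feasible for it.

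Let $c_l$ be the tuple of moduli of the complex roots of a minimizer $p$. Since
$$\Bigl|\frac{|z|-t}{|z|+t}\Bigr|\le\Bigl|\frac{z-t}{z+t}\Bigr|\qquad(t>0,\ z\ne-t),$$
we have
$$|B_{c_l}(t_i)|\le|p(t_i)/p(-t_i)|\qquad\text{for all }i. \tag{12}$$
Round the entries of $c_l$ to positive rationals with polynomial precision, and add the result to the candidate list for block $l$. Include the empty tuple in every list. We account for the rounding in Step 4.

*Step 3: The correct candidate.* Take the tuple guaranteed by Theorem 1. Then $\sigma'$ corresponds to the optimal poles $y'$ in $I_l$. Let $y''$ denote all the other optimal poles, and put
$$v=q_{y'},\qquad W_i^*=\mu_iB_{y''}(t_i)^2/v(-t_i)^2 .$$
Thus $\rho_i:=\rho(\{t_i\})=W_i^*v(t_i)^2$ for every $i$.

Let $\sigma_k$ correspond to $y_k$. Then $(y_k+t)/(\sigma_k+t)=1+O(\delta)$ for all $t>0$. If a cut point separates $t$ from $\sigma_k$, then $\sigma_k+t=O(N)|\sigma_k-t|$, so
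$$\frac{y_k-t}{\sigma_k-t}=1+O(N\delta)\,\frac{\sigma_k}{\sigma_k+t}.$$
On $I_l$, a pole outside the window contributes a factor $1-O(K^{-4})$ to $B^2$. Since $N^2\delta\le\theta/C$, multiplying these estimates shows two things for large $C$: the polynomial $v$ satisfies (11), and $W_i=(1+O(\theta))W_i^*$ for $t_i\in I_l$.

Write $\langle u,u'\rangle_l=\sum_{t_i\in I_l}W_i^*u(t_i)u'(t_i)$, with seminorm $\|\cdot\|_l$. Then $\|v\|_l^2=\rho(I_l)\le2bS(b)$. Minimality of $p$ gives $\|p\|_l^2\le(1+O(\theta))\|v\|_l^2$.

Put $u=p-v$, which has lower degree than $v$. Applying (3) to $uq_{y''}$ gives $\sum_{i=1}^NW_i^*v(t_i)u(t_i)=0$. Both $p$ and $v$ satisfy (11), so
$$|\langle v,u\rangle_l|=\Bigl|\sum_{t_i\notin I_l}\rho_i\,\frac{u(t_i)}{v(t_i)}\Bigr|\le4\theta\,bS(b).$$
It follows that
$$\|u\|_l^2=\|p\|_l^2-\|v\|_l^2-2\langle v,u\rangle_l=O(\theta\,bS(b)).$$

Let $\chi_l$ be the positive measure with mass $W_i^*|p(t_i)^2-v(t_i)^2|$ at each $t_i\in I_l$. Then
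$$|\chi_l|\le\|u\|_l(\|u\|_l+2\|v\|_l)=O(\sqrt\theta\,bS(b)).$$
Cauchy–Schwarz in $\mathcal H_2$ and (4) give $S(b)\le\sqrt{J/(2b)}$. Hence
$$\|\widehat\chi_l\|\le\frac{|\chi_l|}{\sqrt{2x_l}}=O(\sqrt{\theta KJ})=O(\sqrt J/K). \tag{13}$$
By (11) and (12), the correct candidate $c_l^*$ satisfies, before rounding,
$$\mu_iB_{c_l^*}(t_i)^2B_{y''}(t_i)^2\le(1+O(\theta))\bigl(\rho_i+\chi_l(\{t_i\})\bigr)\qquad(t_i\in I_l), \tag{14}$$
$$B_{c_l^*}(t_i)^2\le(1+O(\theta))\,B_{y'}(t_i)^2\qquad(t_i\notin I_l). \tag{15}$$

*Step 4: Combining the blocks.* A selection $c$ consists of one candidate $c_l$ for each block, with total length at most $r$. We also write $c$ for their concatenation. Define a positive measure $\lambda^c$ with masses
$$\lambda_i^c=\mu_i\,B_{c_{l-1}}(t_i)^2B_{c_l}(t_i)^2B_{c_{l+1}}(t_i)^2\qquad(t_i\in I_l),$$
where missing blocks contribute the factor $1$. Let $F(c)$ be the sum of $\lambda_i^c\lambda_j^c/(t_i+t_j)$ over ordered pairs lying in equal or adjacent blocks.

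Each term of $F$ depends on at most four consecutive candidates. Dynamic programming therefore minimizes $F$ in polynomial time. Its state records the last three candidates and the total length so far.

Every selection satisfies $B_c^2\mu\le\lambda^c$, since the omitted factors are at most $1$. For points in distinct nonadjacent blocks, $(t_i+t_j)^{-1}\le(Kt_it_j)^{-1/2}$. Also, by Cauchy–Schwarz and the diagonal terms of $F$,
$$\Bigl(\sum_i\lambda_i^c/\sqrt{t_i}\Bigr)^2\le N\sum_i(\lambda_i^c)^2/t_i\le2NF(c).$$
Observation 2 now gives, for every selection,
$$\|H-\widehat\nu_c\|^2\le\|\widehat{\lambda^c}\|^2\le\bigl(1+2N/\sqrt K\bigr)F(c). \tag{16}$$

The correct selection $c^*$ has total length $r$. On $I_l$, the optimal poles outside $I_{l-1}\cup I_l\cup I_{l+1}$ together contribute a factor $1-O(N/K)$ to $B^2$. Apply (14) to block $l$ and (15) to its neighbors. Before rounding, this gives
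$$\lambda^{c^*}\le(1+O(N/K))\Bigl(\rho+\sum_l\chi_l\Bigr).$$
Rounding the entries by at most $2^{-P}$ changes each $\lambda_i^{c^*}$ by $O(N2^{-P}\mu_i)$. Since $J\ge2^{-\mathrm{poly}(n)}$, a polynomially large $P$ makes the resulting change in $\|\widehat{\lambda^{c^*}}\|$ at most $\sqrt J/K$. Together with (4) and (13), this yields
$$F(c^*)\le\|\widehat{\lambda^{c^*}}\|^2\le(1+O(n/K))\,J .$$

By (16), a minimizer $c$ of $F$ satisfies
$$\|H-\widehat\nu_c\|^2\le\bigl(1+O(n/\sqrt K)\bigr)J\le(1+\varepsilon)J$$
when $C$ is large enough. Compute this rational error exactly for each of the $N$ choices of $\xi$, and return the best model. Every window has ratio $K^9$, so the running time is polynomial in $n$ and $1/\varepsilon$. ∎
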